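\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\RC}{\tilde{\mathfrak{g}}}
\newcommand{\HH}{\mathfrak{h}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Cyclic independence: short proofs]{Cyclic independence: short proofs
for infinite divisibility and convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the classification of cyclic-Boolean infinitely
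divisible operators due to Arizmendi, Hasebe and Lehner. An $n$-th root has
Hilbert--Schmidt norm $O(n^{-1/2})$, and a count of words then shows that the
operator is distributed like an explicit $2\times2$ matrix. No transforms or
complex analysis are needed. Separately, we derive each of the two cyclic
convolution formulas from a one-line factorization, and we treat the limit
theorems for comb products.
\end{abstract}

\maketitle

\section{Introduction}

Cyclic-monotone independence was formulated by Collins, Hasebe and Sakuma
\cite{CHS} to describe discrete eigenvalues of large random matrices.
Arizmendi, Hasebe and Lehner \cite{AHL} made it associative, introduced its
Boolean counterpart, and related both notions to products of rooted graphs.
Their paper contains convolution formulas, limit theorems and a classification
of the cyclic-Boolean infinitely divisible trace class operators
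\cite[Theorem 6.3]{AHL}. The classification is our main subject. Since
\cite{AHL} does not single out one main theorem, we also prove its convolution
and limit theorems.

The only proof of the classification known to us is the original one. It starts
from the cyclic-Boolean convolution formula and factors the Green function into
an infinite product over interlacing zeros and poles, which requires a
truncation argument. It then computes the residues of the tracial Cauchy
transform of an $n$-th root and asks when all of them can be nonnegative
integers.

None of these steps is needed here. If $b$ is an $n$-th root of $a$, then
expanding a square gives
\[
  \Tr(b^2)\le \frac1n\Tr(a^2).
\]
The left side dominates $\|b\|^2$, so all moments of $b$ of order at least three
are $o(1/n)$. This is the situation of a central limit theorem, and it forces
$a$ to be determined in distribution by its mean and variance. The resulting
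proof uses the definition of independence, the spectral theorem and the
Weierstrass approximation theorem.

The tools that accompany this observation are familiar. Sorting words by their
pattern of indices is the usual method for noncommutative limit theorems
\cite{Spe}. The description of cyclic intervals by their separators and the star
product model both appear in \cite{AHL}. Further sources are named where they
are used. No result of \cite{AHL} is assumed.

The note provides:
\begin{enumerate}
\item a moment formula for sums, which contains the cyclic-Boolean central limit
theorem (Section \ref{sec:moments});
\item the classification of infinitely divisible operators and of their roots,
including a necessary condition in the rank one case that is left implicit in
\cite{AHL} (Section \ref{sec:ID});
\item proofs of both convolution formulas, in the abstract setting, without
multi-index expansions or Schur complements (Section \ref{sec:conv});
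\item the limit law for iterated comb products of an edge, without a moment
recursion or Carleman's condition (Section \ref{sec:comb}).
\end{enumerate}
The proof of the classification is complete at the end of Section \ref{sec:ID}.

Since \cite{AHL} appeared, both independences have been placed in the framework
of cyclic-conditional freeness \cite{CG,ACG}, and cyclic-monotone independence
in that of free probability of type B$'$ \cite{FH}. More general convolution
formulas can be found in \cite{ACG}. We do not use these theories.

\section{Preliminaries}

\subsection{Cyclic-Boolean independence}

Let $\A$ be a $*$-algebra with a positive linear functional $\varphi$ and a
positive tracial linear functional $\omega$. The \emph{distribution} of a
self-adjoint $a\in\A$ is the sequence $(\varphi(a^k),\omega(a^k))_{k\ge1}$.
We write $[n]=\{1,\dots,n\}$. A tuple $(i_1,\dots,i_r)$ is \emph{alternating} if
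neighbouring entries differ, and \emph{cyclically alternating} if also
$i_r\ne i_1$.

\begin{definition}
Let $\A_i$ be the $*$-algebra generated by $a_i\in\A$, with no unit added. The
elements $a_1,\dots,a_n$ are \emph{cyclic-Boolean independent} if, for $r\ge2$
and $x_j\in\A_{i_j}$,
\begin{align*}
\varphi(x_1\cdots x_r)&=\varphi(x_1)\cdots\varphi(x_r)
  &&\text{when $(i_1,\dots,i_r)$ is alternating},\\
\omega(x_1\cdots x_r)&=\varphi(x_1)\cdots\varphi(x_r)
  &&\text{when $(i_1,\dots,i_r)$ is cyclically alternating}.
\end{align*}
\end{definition}

\subsection{Trace class operators}

For trace class operators on a Hilbert space $H$ we take $\omega=\Tr$, and
$\varphi$ is any state on $B(H)$. The \emph{law} of a self-adjoint operator $a$
is the compactly supported probability measure with moments $\varphi(a^k)$. The
next fact is a case of \cite[Corollary 2.2]{CHS}.

\begin{lemma}\label{lem:power}
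The numbers $\Tr(a^k)$, $k\ge4$, determine the nonzero eigenvalues of a
self-adjoint trace class operator $a$ and their multiplicities.
\end{lemma}

\begin{proof}
If $(\lambda_i)$ lists these eigenvalues with multiplicity, the given numbers
are the moments of the finite, compactly supported measure
$\sum_i\lambda_i^4\delta_{\lambda_i}$. By the Weierstrass theorem they determine
this measure.
\end{proof}

Thus the distribution of $a$ amounts to its law together with the multiset of
its nonzero eigenvalues.

\subsection{Closed walks on two vertices}

For $m\in\R$ and $v\ge0$ put
\[
  J(m,v)=\begin{pmatrix} m&\sqrt v\\ \sqrt v&0\end{pmatrix}
\]
in an orthonormal basis $e_0,e_1$. We use the state
$\varphi_0(x)=\langle xe_0,e_0\rangle$.

Identify $\Z_k$ with $\{0,\dots,k-1\}$. The \emph{gaps} of a nonempty set
$S=\{t_1<\dots<t_r\}\subseteq\Z_k$ are the $r$ numbers
$t_2-t_1,\dots,t_r-t_{r-1},k+t_1-t_r$. For a sequence $u=(u_1,u_2,\dots)$, let
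$u_S$ be the product of the $u_g$ over these $r$ gaps $g$.

\begin{lemma}\label{lem:walk}
Let $J=J(m,v)$ and $w=(m,v,0,0,\dots)$. For $k\ge1$, with $S$ ranging over
subsets of $\Z_k$,
\[
  \varphi_0(J^k)=\sum_{S\ni0}w_S,\qquad
  \Tr(J^k)=\sum_{S\ne\emptyset}w_S.
\]
\end{lemma}

\begin{proof}
The trace is the sum of $J_{i_0i_1}J_{i_1i_2}\cdots J_{i_{k-1}i_0}$ over
$\{0,1\}^k$, and $\varphi_0(J^k)$ is the part with $i_0=0$. Record each term by
$S=\{t:i_t=0\}$. A gap equal to $1$ contributes $J_{00}=m$, and a gap equal to
$2$ contributes $J_{01}J_{10}=v$. If there is a longer gap, or if $S$ is empty,
the term contains $J_{11}=0$.
\end{proof}

A version of this expansion for general operators is given in \cite{ACG}.

\section{Moments and central limit theorem}\label{sec:moments}

Let $c_{n,r}$ be the proportion of cyclically alternating tuples in $[n]^r$,
where $r\ge2$. Each pair of cyclic neighbours agrees in a proportion $1/n$ of
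all tuples, so $1-r/n\le c_{n,r}\le1$.

\begin{lemma}\label{lem:moments}
Let $s=a_1+\dots+a_n$, where the $a_i$ are self-adjoint, cyclic-Boolean
independent and distributed like $b$. Put $u_j=n\varphi(b^j)$. For $k\ge1$, with
$S$ ranging over subsets of $\Z_k$,
\begin{align}
  \varphi(s^k)&=\sum_{S\ni0}(1-1/n)^{|S|-1}u_S,\label{eq:phi}\\
  \omega(s^k)&=n\omega(b^k)+\sum_{|S|\ge2}c_{n,|S|}\,u_S.\label{eq:omega}
\end{align}
In particular, $n$ and the distribution of $s$ determine the distribution of $b$.
\end{lemma}

\begin{proof}
Expand $s^k$ into words $a_{i_0}\cdots a_{i_{k-1}}$. Cut each word into maximal
runs of equal indices, and let $S\ni0$ be the set of positions where a run
starts. The lengths of the runs are the gaps of $S$. The words with a given $S$
of size $r$ correspond to the $n(n-1)^{r-1}$ alternating tuples in $[n]^r$, and
$\varphi$ takes the value $n^{-r}u_S$ on each. This proves \eqref{eq:phi}.

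Under $\omega$, the $n$ constant words contribute $n\omega(b^k)$. By traciality
we may read every other word around a circle, where it has $r\ge2$ runs. The
same count with cyclically alternating tuples proves \eqref{eq:omega}.

The right side of \eqref{eq:phi} is $u_k$ plus a polynomial in
$u_1,\dots,u_{k-1}$. Hence the $u_k$ can be recovered one after another, and
then \eqref{eq:omega} gives $\omega(b^k)$.
\end{proof}

\begin{corollary}\label{cor:limit}
For each $n$, let $s_n$ and $b_n$ be as $s$ and $b$ above, in a space with
functionals $\varphi_n,\omega_n$. Suppose that, as $n\to\infty$,
\[
  n\varphi_n(b_n)\to m,\qquad n\varphi_n(b_n^2)\to v,\qquad
  n\varphi_n(b_n^j)\to0,\quad n\omega_n(b_n^j)\to0\quad(j\ge3).
\]
Then, with $J=J(m,v)$,
\[
  \varphi_n(s_n^k)\to\varphi_0(J^k)\quad(k\ge1),\qquad
  \omega_n(s_n^k)\to\Tr(J^k)\quad(k\ge3).
\]
\end{corollary}

\begin{proof}
Pass to the limit in the finite sums \eqref{eq:phi} and \eqref{eq:omega}, and
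compare with Lemma \ref{lem:walk}. The singletons, which are absent from
\eqref{eq:omega}, have weight $w_k=0$ when $k\ge3$.
\end{proof}

\begin{example}
Let $b_n$ be distributed like $a/\sqrt n$, where $\varphi(a)=0$ and
$\varphi(a^2)=1$. Then $J=J(0,1)$, and the two limits are $(1+(-1)^k)/2$ and
$1+(-1)^k$. This is the central limit theorem \cite[Theorem 4.7]{AHL}.
\end{example}

\section{Cyclic-Boolean infinite divisibility}\label{sec:ID}

\begin{definition}
A self-adjoint trace class operator $a$ is \emph{cyclic-Boolean infinitely
divisible} if, for every $n$, it is distributed like a sum of $n$ cyclic-Boolean
independent, identically distributed, self-adjoint trace class operators. The
Hilbert space and the state may depend on $n$. Each summand is called an
\emph{$n$-th root} of $a$.
\end{definition}

\begin{theorem}[{cf.\ \cite[Theorem 6.3]{AHL}}]\label{thm:ID}
For a self-adjoint trace class operator $a$ and a state $\varphi$, the following
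are equivalent.
\begin{enumerate}[\rm(a)]
\item The operator $a$ is cyclic-Boolean infinitely divisible.
\item It is distributed like $J(m,v)$ for some $m\in\R$ and $v\ge0$.
\item It is of one of three types, where eigenvalues are counted with
multiplicity:
\begin{enumerate}[\rm(i)]
\item $a=0$;
\item $a$ has a single nonzero eigenvalue $\alpha$, and its law is
$\delta_\alpha$;
\item $a$ has exactly two nonzero eigenvalues, they satisfy $\alpha<0<\beta$,
and its law is
\[
  \frac{-\alpha}{\beta-\alpha}\,\delta_\alpha
  +\frac{\beta}{\beta-\alpha}\,\delta_\beta.
\]
\end{enumerate}
\end{enumerate}
Every $n$-th root is then distributed like $J(m/n,v/n)$. In particular, if $a$
is of type {\rm(iii)}, so is every $n$-th root, and its nonzero eigenvalues are
the zeros of
\[
  x^2-\frac{\alpha+\beta}{n}\,x+\frac{\alpha\beta}{n}.
\]
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). Put $m=\varphi(a)$, $v=\varphi(a^2)-m^2\ge0$ and
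$J=J(m,v)$. Let $b_n$ be an $n$-th root, with state $\varphi_n$. For $k=1,2$,
Lemma \ref{lem:moments} gives
\[
  n\varphi_n(b_n)=m,\qquad n\varphi_n(b_n^2)=v+\frac{m^2}{n},\qquad
  n\Tr(b_n^2)=\Tr(a^2)-\Bigl(1-\frac1n\Bigr)m^2.
\]
Therefore
\begin{equation}\label{eq:key}
  \|b_n\|^2\le\Tr(b_n^2)\le\frac{\Tr(a^2)}{n}.
\end{equation}
For $j\ge3$ we have $|\varphi_n(b_n^j)|\le\|b_n\|^j$ and
$|\Tr(b_n^j)|\le\|b_n\|^{j-2}\Tr(b_n^2)$. By \eqref{eq:key} both are
$O(n^{-j/2})=o(1/n)$, so Corollary \ref{cor:limit} applies. Every $s_n$ is
distributed like $a$, and hence
\[
  \varphi(a^k)=\varphi_0(J^k)\quad(k\ge1),\qquad
  \Tr(a^k)=\Tr(J^k)\quad(k\ge3).
\]
By Lemma \ref{lem:power}, $a$ and $J$ have the same nonzero eigenvalues with the
same multiplicities. The traces thus agree for $k=1,2$ as well.

(b)$\Rightarrow$(a). We use the star product model
\cite[Example 3.5]{AHL}. Give $\C^{n+1}$ the basis $e_0,\dots,e_n$ and the state
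$\varphi_0$. Let $a_i$ act as $J(m/n,v/n)$ on the span of $e_0,e_i$ and as zero
on its orthogonal complement. Let $Q_i$ be the projection onto this span and $P$
the projection onto $\C e_0$. For $x\in\A_i$ and $j\ne i$ we have
\[
  x=Q_ixQ_i,\qquad Q_iQ_j=P,\qquad PxP=\varphi_0(x)P.
\]
So $P$ may be inserted between neighbouring factors of an alternating product,
and also between the last and first factors in the trace of a cyclically
alternating product. This proves that the $a_i$ are cyclic-Boolean independent.
Their sum acts as $J(m,v)$ on the span of $e_0$ and $(e_1+\dots+e_n)/\sqrt n$,
and as zero on its orthogonal complement. Hence $a_1$ is an $n$-th root of $a$.
By Lemma \ref{lem:moments}, all $n$-th roots have the same distribution.

(b)$\Leftrightarrow$(c). The matrix $J(m,0)$ has eigenvalues $m,0$ and law
$\delta_m$, which gives exactly the types (i) and (ii). For $v>0$ the
eigenvalues $\alpha<0<\beta$ of $J(m,v)$ are given by $\alpha+\beta=m$ and
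$\alpha\beta=-v$, so every such pair occurs. The law is supported on
$\{\alpha,\beta\}$ and has mean $\alpha+\beta$, which forces the weights in
(iii). Finally, the quadratic in the statement is the characteristic polynomial
of $J(m/n,v/n)$.
\end{proof}

\begin{remark}
The condition on the law in (ii) is missing from the statement in the April 2022
version of \cite{AHL}, although it is derived in Case 1 of the proof there. It
cannot be dropped. Take $a=\operatorname{diag}(0,1)$ with the state $\varphi_0$,
so that its law is $\delta_0$. By Lemma \ref{lem:moments} with $n=2$, a root $b$
would have $u_j=0$ for all $j$ and $\Tr(b^k)=1/2$ for all $k$. This contradicts
$\Tr(b^4)\le\Tr(b^2)^2$.
\end{remark}

\section{Cyclic-Boolean and cyclic-monotone convolutions}\label{sec:conv}

\subsection{A logarithmic derivative}

We return to a general triple $(\A,\varphi,\omega)$. Adjoin a new unit to $\A$
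and set $\varphi(1)=1$ and $\omega(1)=0$; then $\omega$ is still tracial. Apply
both functionals coefficientwise to formal Laurent series in $1/z$ over this
algebra. The transforms of \cite{AHL} are
\[
  G_a=\varphi\bigl((z-a)^{-1}\bigr),\qquad F_a=\frac1{G_a},\qquad
  \RC_a=\omega\bigl((z-a)^{-1}\bigr)=\sum_{k\ge1}\frac{\omega(a^k)}{z^{k+1}}.
\]

For an invertible series $U$ put $D(U)=\omega(U^{-1}U')$, as in Jacobi's formula
for the logarithmic derivative of a determinant. Then $D(z)=0$ and
$D(z-a)=\RC_a$. Since $(UV)^{-1}(UV)'=V^{-1}(U^{-1}U')V+V^{-1}V'$, traciality
gives
\begin{equation}\label{eq:add}
  D(UV)=D(U)+D(V).
\end{equation}
If $W$ involves only negative powers of $z$, traciality also gives
\begin{equation}\label{eq:log}
  D(1-W)=-\sum_{k\ge1}\omega(W^{k-1}W')=-\sum_{k\ge1}\frac1k\,\omega(W^k)'.
\end{equation}
It remains to factor $z-a-b$. For a single state, resolvent identities were used
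in a similar spirit by Haagerup \cite{Haa} for free convolution and by Franz
\cite{Fra} for Boolean and monotone convolutions.

\subsection{Cyclic-Boolean convolution}

\begin{theorem}[{\cite[Theorem 4.2]{AHL}}]
Put $\HH_a=\RC_a+(\log zG_a)'$. If $a$ and $b$ are cyclic-Boolean independent,
then $\HH_{a+b}=\HH_a+\HH_b$.
\end{theorem}

\begin{proof}
Let $x=\sum_{k\ge1}a^kz^{-k}$ and $y=\sum_{k\ge1}b^kz^{-k}$, and put
$X=\varphi(x)=zG_a-1$ and $Y=\varphi(y)=zG_b-1$. Since $(z-a)x=a$ and
$y(z-b)=b$,
\begin{equation}\label{eq:factor}
  z(z-a-b)=(z-a)(1-xy)(z-b).
\end{equation}
Independence gives $\omega((xy)^k)=(XY)^k$ for $k\ge1$. By \eqref{eq:add} and
\eqref{eq:log},
\[
  \RC_{a+b}=\RC_a+\RC_b+\bigl(\log(1-XY)\bigr)'.
\]
Inverting \eqref{eq:factor} gives
$z(z-a-b)^{-1}=\sum_{k\ge0}(1+y)(xy)^k(1+x)$. All words in $x,y$ on the right
are alternating, so $zG_{a+b}=(1+X)(1+Y)/(1-XY)$. Thus
\[
  (\log zG_{a+b})'=(\log zG_a)'+(\log zG_b)'-\bigl(\log(1-XY)\bigr)'.
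\]
Add the last two displayed equations.
\end{proof}

\subsection{Cyclic-monotone convolution}

Cyclic-monotone independence of a pair $(a,b)$ consists of monotone independence
with respect to $\varphi$, which we do not need, and the following rule
\cite[Definition 7.2]{AHL}. Under $\omega$, in a cyclically alternating product
of length at least two, any factor $y$ from the algebra of $b$ may be replaced
by $\varphi(y)$. Repeated use of this rule, merging cyclically adjacent powers
of $a$, gives
\begin{equation}\label{eq:mono}
  \omega(ab^{q_1}\cdots ab^{q_k})
  =\omega(a^k)\,\varphi(b^{q_1})\cdots\varphi(b^{q_k}),
  \qquad k\ge1,\quad q_j\ge0.
\end{equation}

\begin{theorem}[{\cite[Theorem 7.6]{AHL}}]
If $(a,b)$ is cyclic-monotone independent, then
$\RC_{a+b}=\RC_b+F_b'\,\RC_a(F_b)$.
\end{theorem}

\begin{proof}
With $R=(z-b)^{-1}$ we have $z-a-b=(1-aR)(z-b)$, and \eqref{eq:mono} says that
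$\omega((aR)^k)=\omega(a^k)G_b^k$. By \eqref{eq:add}, \eqref{eq:log} and
$F_b'=-G_b'/G_b^2$,
\[
  \RC_{a+b}-\RC_b=-\sum_{k\ge1}\omega(a^k)G_b^{k-1}G_b'
  =F_b'\,\RC_a(F_b).\qedhere
\]
\end{proof}

\section{Limit theorems for comb products}\label{sec:comb}

Let $a$ be a self-adjoint $d\times d$ matrix with $d\ge2$, and let $P$ be the
projection onto a unit vector $e_0$. Put
\[
  A_N=\sum_{i=1}^Na^{(i)},\qquad
  a^{(i)}=I^{\otimes(i-1)}\otimes a\otimes P^{\otimes(N-i)}.
\]
If $a$ is the adjacency matrix of a graph rooted at $e_0$, then $A_N$ is the
adjacency matrix of its $N$-fold comb product.

\subsection{Limit moments}

For an ordered set partition $\pi=(B_1,\dots,B_p)$ of $[k]$, write $|\pi|=p$ and
$\omega(\pi)=\Tr(a^{(i_1)}\cdots a^{(i_k)})$, where $N=p$ and $i_t=\ell$ for
$t\in B_\ell$. The following proof is that of \cite{AHL}, except that a binomial
series replaces an induction.

\begin{theorem}[{\cite[Theorem 7.11]{AHL}}]
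For $k\ge1$, the numbers $d^{-N}\Tr(A_N^k)$ converge to
$\sum_\pi\omega(\pi)(d-1)^{-|\pi|}$, the sum being over all ordered set
partitions of $[k]$.
\end{theorem}

\begin{proof}
A word using the indices $j_1<\dots<j_p$ in the pattern $\pi$ is an elementary
tensor. Its unused legs carry $I$ before $j_1$ and $P$ after $j_1$, so its trace
is $d^{j_1-1}\omega(\pi)$. With $r=N-j_1$, the coefficient of $\omega(\pi)$ in
$d^{-N}\Tr(A_N^k)$ is $\sum_{r=0}^{N-1}\binom{r}{p-1}d^{-r-1}$, which tends to
$(d-1)^{-p}$.
\end{proof}

\subsection{Iterated comb products of an edge}

Smyth \cite{Smy} constructed a continuous, strictly increasing distribution
function $L_+$ on $[0,\infty)$ with $L_+(0)=0$ and
\begin{equation}\label{eq:smyth}
  |2L_+(x)-1|=L_+(|x-1/x|),\qquad x>0.
\end{equation}
Its symmetrization is $L(x)=\frac12(1+\sgn(x)L_+(|x|))$. The next proof combines
two known ideas: spectral decimation for comb graphs, studied by Jordan
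\cite{Jor}, and Smyth's use of iterated preimages under $x\mapsto x-1/x$.

\begin{theorem}[{cf.\ \cite[Theorem 7.12]{AHL}}]
Let $a=J(0,1)$, and let $L_N$ be the empirical distribution function of the
eigenvalues of $A_N$. Then $\sup|L_N-L|\le2^{-N-1}$. In particular, the
empirical eigenvalue distributions converge weakly to the symmetrized Smyth
distribution.
\end{theorem}

\begin{proof}
Let $A_0$ be the $1\times1$ zero matrix. Since $A_{N+1}=A_N\otimes P+I\otimes a$,
diagonalizing $A_N$ splits $A_{N+1}$ into blocks $J(\lambda,1)$, one for each
eigenvalue $\lambda$ of $A_N$. The eigenvalues of such a block are the two
solutions of $x-1/x=\lambda$. The map $x\mapsto x-1/x$ is an increasing
bijection from each of $(-\infty,0)$ and $(0,\infty)$ onto $\R$. Hence
$L_{N+1}(0)=1/2$ and
\begin{equation}\label{eq:rec}
  L_{N+1}(x)=\tfrac12\bigl(\mathbf 1_{\{x>0\}}+L_N(x-1/x)\bigr),\qquad x\ne0.
\end{equation}
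By \eqref{eq:smyth}, $L_+(1)=1/2$. As $L_+$ is increasing, \eqref{eq:smyth}
becomes $L_+(x)=L(x-1/x)$ for $x>0$. Together with $L(-x)=1-L(x)$, this shows
that \eqref{eq:rec} holds with $L$ on both sides, and $L(0)=1/2$. Subtracting
gives $\sup|L_{N+1}-L|\le\frac12\sup|L_N-L|$. Finally, $\sup|L_0-L|=1/2$.
\end{proof}

\end{document}
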